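\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mp}{M_{\operatorname{priv}}^{\ast}}
\newcommand{\Ip}{I_{\operatorname{priv}}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}

\title{\textbf{Joint testing and exact second-order rates for private
communication over classical--quantum wiretap channels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
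\maketitle

\begin{abstract}
A classical-input quantum-output (cq) wiretap channel links a sender to a
receiver $B$ and an eavesdropper $E$. A code for it is judged by its privacy
error, a single trace distance that accounts for both reliability and secrecy.
Known lower bounds on the code size divide this error into a decoding part and
a secrecy part and add the two. The present paper treats the two failures
jointly. This gives upper and lower bounds on the one-shot private capacity of
every cq wiretap channel that match, apart from an arbitrarily small slack in
the error and dimension-independent additive terms. It also gives a
second-order coding rate that is a quantile of a correlated pair of Gaussian
variables, and that strictly exceeds the best known rate whenever this pair is
nondegenerate. A converse shows that the new rate is optimal for a class of
channels in which the receiver keeps an advantage under arbitrary quantum side
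information. The class contains non-degraded channels with noncommuting
outputs, as well as binary phase-shift keying over the pure-loss bosonic channel.
\end{abstract}

\section{Introduction}

Wyner discovered that noise alone can protect a message sent from Alice to Bob
against an eavesdropper Eve \cite{W75}, and Csisz\'ar and K\"orner found the
best rate of such communication for every classical wiretap channel \cite{CK78}.
Later work asked how fast this rate is approached as the number $n$ of channel
uses grows. Second-order bounds appear in \cite{HTW14,YSP19}, and those of
\cite{YSP19} meet for semi-deterministic channels.

In a \textit{cq wiretap channel}, Alice's classical symbol $x$ prepares a
quantum state shared by Bob and Eve:
\begin{equation}
x\rightarrow\rho_{BE}^{x}.\label{eq:channel}
\end{equation}
The difference $I(X;B)-I(X;E)$ of Holevo informations is an achievable rate
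\cite{Dev05,CWY04}, although the capacity needs a regularization in general
\cite{TBR20}. One-shot bounds were given in \cite{RR11,Wil17,RSW17}. Wilde
\cite{Wil17} studied the largest number $\Mp(n,\eps)$ of messages that can be
sent with $n$ channel uses and privacy error at most $\eps$. Using
position-based coding and convex splitting, he proved that
\begin{equation}
\log\Mp(n,\eps)\geq n[I(X;B)-I(X;E)]+\sqrt{nV(X;B)}\,\Phi^{-1}(\eps_1)
+\sqrt{nV(X;E)}\,\Phi^{-1}(\eps_2)+O(\log n)\label{eq:old}
\end{equation}
whenever $\eps_1+\sqrt{\eps_2}=\eps$. Here $V$ denotes the information variance
and $\Phi$ the standard normal distribution function. Cheng and Gao relaxed the
constraint to $\eps_1+\eps_2=\eps$ \cite{CG23}. The most recent works
\cite{Wil26a,GW26} sharpen the logarithmic remainder and leave the $\sqrt n$
term unchanged. On the converse side, the pretty strong converse for degraded
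channels \cite{Win16} has been followed by exponential strong converses for all
channels \cite{BT26,CHT26}, and by a second-order expansion for the quantum
erasure channel under a fidelity criterion \cite{Wil26b}. These works do not
decide whether the $\sqrt{n}$ term in \eqref{eq:old} is optimal.

The present paper shows that in general it is not, and identifies the optimal
term for a broad class of channels. There are three results. First, I define a
one-shot quantity $\Ip^{\eps}$ and prove for every cq wiretap channel that
\begin{equation}
\sup \Ip^{\eps-\eta}(U;B;E)-O(\log(1/\eta))\leq\log\Mp(\eps)\leq
\sup \Ip^{\eps}(U;B;E),\label{eq:intro-one-shot}
\end{equation}
where the suprema are over input ensembles and the implied constant is
universal (Theorem~\ref{thm:one-shot}). Second, I prove for every channel and
input distribution that
\begin{align}
\log\Mp(n,\eps)&\geq n[I(X;B)-I(X;E)]+\sqrt n\,L_\Sigma(\eps)+o(\sqrt n),
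\label{eq:intro-second}\\
L_\Sigma(\eps)&\equiv\sup\left\{a-b:\ \Pr\{G_B\geq a,\ G_E\leq b\}\geq1-\eps\right\}
\label{eq:L}
\end{align}
(Theorem~\ref{thm:ach}). The centered Gaussian pair $(G_B,G_E)$ has the
conditional covariance matrix $\Sigma$ of Bob's and Eve's log-likelihood
observables. At an optimal input distribution, $L_\Sigma(\eps)$ is never below
the coefficient in \eqref{eq:old} with $\eps_1+\eps_2=\eps$, and it is strictly
larger if $\Sigma$ is nonsingular. Third, and this is the main result,
\eqref{eq:intro-second} holds with \textit{equality} for all $\eps\in(0,1)$
when the channel is regular (Theorem~\ref{thm:main}). Regularity concerns only
the extreme values of $I(X;B|R)-I(X;E|R)$ for quantum side information $R$. It
does not require that Eve's output be a degraded version of Bob's.

The idea behind the lower bounds is easy to state. A wiretap code fails if
Bob's noise is unusually strong or if Eve's is unusually weak. The privacy
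error counts these events only once when they occur together. So it suffices to
hide the message in the part of Eve's state that goes with a successful test by
Bob. I do this by a soft covering argument in which, as in \cite{SGC22}, the
cross terms between a typical and an atypical part average out. Joint events of
this kind are familiar from classical second-order network theory \cite{WKT15}.

For the converse, split the log-likelihood ratio of a codeword into three
terms. They describe the message, Alice's local randomness, and the deviation
of the code's average output from a product state. An Efron--Stein inequality
bounds the variances of the last two terms by leave-one-out entropies, and
regularity forces these entropies to be small in any nearly optimal code. As a
result each codeword carries a threshold $t$: on success, Eve's log-likelihood
is at most $t$ and Bob's is at least $t+\log M$, up to a shift that disappears
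after centering. This is the event in \eqref{eq:L}. Several ingredients have
precedents. Variance bounds for the information density of a code appear in
\cite{PV14}, the control of leave-one-out quantities by perturbing the channel
in \cite{RP24}, converses by small perturbations of the channel in \cite{LHV20}, and
iterated pinching in \cite{AHW20}.

Section~\ref{sec:prelim} collects notation and three lemmas.
Section~\ref{sec:one-shot} proves \eqref{eq:intro-one-shot}.
Section~\ref{sec:second} proves the second-order lower bound and its converse,
and then applies them to two examples. Section~\ref{sec:concl} concludes, and
the appendices contain the deferred proofs.

\section{Preliminaries\label{sec:prelim}}

Alphabets are finite, Hilbert spaces are finite-dimensional, and logarithms are
natural. Standard facts about quantum entropies can be found in \cite{Wbook}.

\bigskip\textbf{Operators and information measures.} For $A\geq0$, we set
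$\log A=0$ on the kernel of $A$ and $A^{is}\equiv e^{is\log A}$. For commuting
$A$ and $A'$, the symbol $\{A\leq A'\}$ denotes the corresponding spectral
projection. The trace of the positive part,
$\Tr A_+=\max_{0\leq T\leq I}\Tr\{TA\}$, is monotone and subadditive in $A$.
For a state $\rho$, define
\begin{equation}
\Vert A\Vert_\rho\equiv\Vert A\rho^{1/2}\Vert_2,\qquad
\Var_\rho(A)\equiv\Vert A-\Tr\{\rho A\}\Vert_\rho^2 .
\end{equation}
Note that $\Vert A\Vert_\rho^2$ is linear in $\rho$. The relative entropy is
$D(\rho\Vert\sigma)\equiv\Tr\{\rho(\log\rho-\log\sigma)\}$, the information
variance is $V(X;B)\equiv\Var_{\rho_{XB}}(\log\rho_{XB}-\log(\rho_X\otimes\rho_B))$,
and the fidelity is $F(\rho,\sigma)\equiv\Vert\sqrt\rho\sqrt\sigma\Vert_1^2$.
We also use \cite{WR12}
\begin{equation}
D_H^\eps(\rho\Vert\sigma)\equiv-\log\min\left\{\Tr\{T\sigma\}:0\leq T\leq I,\
\Tr\{T\rho\}\geq1-\eps\right\}
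\end{equation}
and $I_H^\eps(X;B)\equiv D_H^\eps(\rho_{XB}\Vert\rho_X\otimes\rho_B)$. For a
string $\bx=x_1\cdots x_n$, we write $\rho^{\bx}\equiv\bigotimes_i\rho^{x_i}$.

\bigskip\textbf{The covariance matrix and the function $L_\Sigma$.} Given a
distribution $p$, let $\sigma_Y\equiv\sum_xp(x)\rho_Y^x$ for $Y\in\{B,E\}$.
The observables $\log\rho_B^x-\log\sigma_B$ and $\log\rho_E^x-\log\sigma_E$ act
on different systems and hence commute. Let $\Sigma^x$ be their $2\times2$
covariance matrix in the state $\rho_{BE}^x$, and let
\begin{equation}
\Sigma\equiv\sum_xp(x)\Sigma^x,\qquad(G_B,G_E)\sim N(0,\Sigma).\label{eq:Sigma}
\end{equation}
The function $L_\Sigma$ in \eqref{eq:L} is finite on $(0,1)$. Gaussian
measures, including degenerate ones, are log-concave \cite{Pre73}. Therefore
$L_\Sigma$ is a concave function of $\log(1-\eps)$, and so it is continuous.

\bigskip\textbf{Comparing logarithms.} The following estimates do not depend on
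the dimension.

\begin{lemma}\label{lem:log}
Let $\alpha$ be a state and let $\beta\geq0$ satisfy $\alpha\leq\kappa\beta$.
\begin{enumerate}
\item[(i)] If $\Tr\beta\leq3$, then $\Vert\log\alpha-\log\beta\Vert_\alpha\leq\log(\kappa+6)$
and $\Vert\alpha^{is}-\beta^{is}\Vert_\alpha\leq|s|\log(\kappa+6)$.
\item[(ii)] If $\Tr\beta=1$, then
$\Vert\log\alpha-\log\beta\Vert_\alpha^2\leq5\sqrt{(1+\kappa)D(\alpha\Vert\beta)}$.
\item[(iii)] If $\omega_{XR}$ is a cq state, then
$\Vert\log\omega_{XR}-\log\omega_R\Vert_\omega^2\leq5\sqrt{(1+|\mathcal X|)H(X|R)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Diagonalize $\alpha=\sum_j a_j|u_j\rangle\langle u_j|$ and
$\beta=\sum_k b_k|v_k\rangle\langle v_k|$. Following \cite{NS09}, let $Z$ equal
$\log(a_j/b_k)$ with probability $a_j|\langle u_j|v_k\rangle|^2$. Computing
matrix elements in these bases gives $\Ex Z=D(\alpha\Vert\beta)$ and
\begin{equation}
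\Vert\log\alpha-\log\beta\Vert_\alpha^2=\Ex Z^2,\qquad
\Vert\alpha^{is}-\beta^{is}\Vert_\alpha^2=\Ex|e^{isZ}-1|^2\leq s^2\,\Ex Z^2 .
\end{equation}
Also, $\Ex e^{-Z}\leq\Tr\beta$ and $\Ex e^Z=\Tr\{\alpha^2\beta^{-1}\}\leq\kappa$.
Part (i) follows from $Z^2\leq\log^2(e+e^{|Z|})$ and the concavity of $\log^2$
on $[e,\infty)$. Next, let $\phi(z)\equiv e^{-z}-1+z$. Expanding in power series
shows that $z^4\leq24\phi(z)$ for $z\leq0$ and $z^4\leq24\phi(z)e^z$ for
$z\geq0$. If $\Ex e^{-Z}\leq1$, then $\Ex\phi(Z)\leq\Ex Z$, and the
Cauchy--Schwarz inequality gives $\Ex Z^2\leq\sqrt{24(1+\Ex e^Z)\,\Ex Z}$. This
proves (ii). For (iii), apply the same inequality to $-Z$, with
$\alpha=\omega_{XR}\leq\beta=I_X\otimes\omega_R$.
\end{proof}

\bigskip\textbf{Rounded pinching.} We use a variant of the spectral pinching of
\cite{Hay02,TH13}. Consider at most $n$ systems of dimension $d$, and put
$\phi_n\equiv2^{-\lceil n\log_2d\rceil}$. Let $\mathcal P$ be the pinching map
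of a projective measurement with at most $\nu$ outcomes. For a state $\alpha$,
form $\hat\alpha$ by replacing each eigenvalue $\lambda$ of $\mathcal P(\alpha)$
by the least power of two that is at least $\max\{\lambda,\phi_n\}$. Then
$\hat\alpha$ commutes with the measurement and has $O(n)$ distinct eigenvalues.
Together with the pinching inequality $\alpha\leq\nu\mathcal P(\alpha)$, the
definition gives
\begin{equation}
\phi_nI\leq\hat\alpha,\qquad\mathcal P(\alpha)\leq\hat\alpha\leq2\mathcal P(\alpha)+\phi_nI,
\qquad\Tr\hat\alpha\leq3,\qquad\alpha\leq\nu\hat\alpha.\label{eq:hat}
\end{equation}
A \textit{chain} applies this construction to several states in turn, refining
the measurement after each step by the spectral projections of the operator
just obtained. All operators in a chain commute. Our chains have bounded length
and start from polynomially many outcomes, so that $\nu$ is always polynomial
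in $n$. If the states $\beta_l$ are alternative choices for the step immediately
after $\alpha$, and $w_l\geq0$, then
\begin{equation}
\sum_lw_l\beta_l\leq\alpha\quad\Longrightarrow\quad\sum_lw_l\hat\beta_l\leq3\hat\alpha.
\label{eq:order}
\end{equation}
Indeed, $\sum_lw_l\leq1$, and the refined pinching $\mathcal P'$ satisfies
$\mathcal P'(\alpha)=\mathcal P'(\mathcal P(\alpha))\leq\hat\alpha$. So
\eqref{eq:order} follows from \eqref{eq:hat}.

\bigskip\textbf{A joint central limit theorem.} The next lemma extends to two
receivers the Gaussian limit that underlies \cite{TH13,Li14}. It is proved in
Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:clt}
Suppose that $\sigma_B,\sigma_E>0$, and consider strings $\bx\in\mathcal X^n$
whose types tend to $p$. For $Y\in\{B,E\}$, let $\hat\rho_Y^{\bx}>0$ commute
with $\sigma_Y^{\otimes n}$ and satisfy $\Tr\hat\rho_Y^{\bx}\leq3$ and
$\rho_Y^{\bx}\leq\nu\hat\rho_Y^{\bx}$, with $\nu$ polynomial in $n$. Let
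$\mathsf L_Y$ be the outcome of measuring $\log\hat\rho_Y^{\bx}-\log\sigma_Y^{\otimes n}$
on $\rho_{BE}^{\bx}$, and put
\begin{equation}
\overline{\mathsf L}_Y\equiv n^{-1/2}\Big(\mathsf L_Y-\sum_iD(\rho_Y^{x_i}\Vert\sigma_Y)\Big).
\end{equation}
Then $(\overline{\mathsf L}_B,\overline{\mathsf L}_E)$ converges in distribution to $(G_B,G_E)$.
\end{lemma}

\bigskip\textbf{Leave-one-out variance bounds.} Let $x\to\rho_F^x$ be a cq
channel, and let $(U,X^n)$ have an arbitrary joint distribution. Write $\rho^m$
for the state of $F^n$ given $U=m$, and $\rho^\circ$ for its average. The
symbol $F^{\setminus i}$ denotes all outputs except the $i$th. The following
lemma is also proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:var}
In this setting,
\begin{equation}
\Ex\Var_{\rho^{X^n}}(\log\rho^{X^n}-\log\rho^U)\leq
20\sqrt{1+|\mathcal X|}\,\sum_i\sqrt{H(X_i|UF^{\setminus i})}.\label{eq:var1}
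\end{equation}
If $\sigma_F$ is a state with $\rho_F^x\leq\kappa\sigma_F$ for all $x$, then also
\begin{equation}
\Ex\Var_{\rho^{X^n}}(\log\rho^\circ-\log\sigma_F^{\otimes n})\leq
5\sqrt{1+\kappa}\,\sum_i\sqrt{D(\rho^\circ\Vert\sigma_{F_i}\otimes\rho^\circ_{F^{\setminus i}})}.
\label{eq:var2}
\end{equation}
In particular, both expected variances are $O(n)$.
\end{lemma}

\section{One-shot private communication\label{sec:one-shot}}

\subsection{Definition of the one-shot private capacity}

We adopt the definition in \cite{Wil17}. A code with $M$ messages consists of
input distributions $p(x|m)$ and a measurement $\{\Lambda_B^m\}_m$. Let
$\rho_{BE}^m\equiv\sum_xp(x|m)\rho_{BE}^x$, and let $\mathcal M_{B\to\hat M}$ be
the channel that performs the measurement and records its outcome. The code is
an $(M,\eps)$ code if, for some state $\vartheta_E$, its \textit{privacy error} obeys
\begin{equation}
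\frac1M\sum_m\frac12\left\Vert\mathcal M_{B\to\hat M}(\rho_{BE}^m)-|m\rangle\langle m|_{\hat M}
\otimes\vartheta_E\right\Vert_1\leq\eps.
\end{equation}
The largest such $M$ is $\Mp(\eps)$, and $\Mp(n,\eps)$ is the same quantity for
$n$ independent uses of the channel. The operator inside the norm is traceless
and block diagonal, and every block except the $m$th is positive semi-definite.
Hence the privacy error equals
\begin{equation}
\frac1M\sum_m\Tr\left(\vartheta_E-\Tr_B\{\Lambda_B^m\rho_{BE}^m\}\right)_+ .\label{eq:err}
\end{equation}

\subsection{Matching bounds on the one-shot private capacity}

An \textit{ensemble} is a distribution $p(u)p(x|u)$ with $u$ in a finite set.
It has output states $\rho_{BE}^u\equiv\sum_xp(x|u)\rho_{BE}^x$, with average
$\rho_{BE}$. For tests $0\leq T_B^u\leq I$ and an operator $Q_E\geq0$, define
\begin{align}
\tau_E^u&\equiv\Tr_B\{T_B^u\rho_{BE}^u\},\qquad
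\theta(T)\equiv\sum_up(u)\Tr\{T_B^u\rho_B\},\\
e(T,Q)&\equiv\sum_up(u)\left[1-\Tr\tau_E^u+\Tr(\tau_E^u-Q_E)_+\right].
\end{align}
The quantity $e(T,Q)$ adds the probability that Bob's test rejects to the
weight by which Eve's state exceeds $Q_E$ \textit{when the test accepts}. Set
\begin{equation}
\Ip^\eps(U;B;E)\equiv\sup\left\{-\log\theta(T)-\log\Tr Q_E:\ e(T,Q)\leq\eps\right\}.
\end{equation}

\begin{theorem}\label{thm:one-shot}
Let $\eps\in(0,1)$ and $\eta_1,\eta_2>0$ with $\eta_1+\eta_2<\eps$. For every cq
wiretap channel,
\begin{equation}
\sup\Ip^{\eps-\eta_1-\eta_2}(U;B;E)-\log(4\eps/\eta_1^2)-\log(4/\eta_2^2)
\leq\log\Mp(\eps)\leq\sup\Ip^\eps(U;B;E),
\end{equation}
where the suprema are over ensembles.
\end{theorem}

\begin{proof}
For the upper bound, take an $(M,\eps)$ code. Let $U$ be its message, and choose
$T^m=\Lambda^m$ and $Q_E=\vartheta_E$. Then $\theta(T)=1/M$ and $\Tr Q_E=1$.
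Since $1-\Tr\tau+\Tr(\tau-\vartheta)_+=\Tr(\vartheta-\tau)_+$, the quantity
$e(T,Q)$ is exactly \eqref{eq:err}.

For the lower bound, fix $T$ and $Q$ with $e(T,Q)\leq\eps-\eta_1-\eta_2$. Draw
$MK$ symbols $u_{m,k}$ independently from $p(u)$. To send $m$, Alice chooses $k$
uniformly and draws her input from $p(x|u_{m,k})$. Bob performs the square-root
measurement $\{\Lambda^{m,k}\}$ built from the operators $T^{u_{m,k}}$,
completed arbitrarily, and keeps only $m$. The Hayashi--Nagaoka inequality
\cite{HN03} states that for every $c>0$,
\begin{equation}
\Lambda^{m,k}\geq T^{u_{m,k}}-c(I-T^{u_{m,k}})-(2+c+c^{-1})\sum_{(m',k')\neq(m,k)}T^{u_{m',k'}}.
\end{equation}
This is an operator inequality, so we may insert it in \eqref{eq:err}. Take
$\vartheta_E=\rho_E$. By the monotonicity and subadditivity of $\Tr(\cdot)_+$,
the expected privacy error is at most
\begin{equation}
\Ex\Tr\Big(\rho_E-\frac1K\sum_{k}\tau^{u_{1,k}}\Big)_+ +c(\eps-\eta_1)+(2+c+c^{-1})MK\theta(T).
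\label{eq:after-HN}
\end{equation}

To bound the first term, we split the square root of $\tau^u$, in the spirit of
the smoothing lemma of \cite{DR09}. Let $N^u\equiv(\tau^u-Q)_+$, so that
$\tau^u\leq Q+N^u$. With inverses taken on supports, define
\begin{equation}
Z_u\equiv Q^{1/2}(Q+N^u)^{-1}(\tau^u)^{1/2},\qquad
Z_u'\equiv(N^u)^{1/2}(Q+N^u)^{-1}(\tau^u)^{1/2}.
\end{equation}
Both are contractions, because $Z_u^\dag Z_u+Z_u'^\dag Z_u'\leq I$. Moreover,
$(\tau^u)^{1/2}=Q^{1/2}Z_u+\beta_u$, where $\beta_u\equiv(N^u)^{1/2}Z_u'$
satisfies $\Vert\beta_u\Vert_2^2\leq\Tr N^u\leq1$. Multiplying out gives
\begin{equation}
\tau^u=\beta_u\beta_u^\dag+\tfrac12\left(Q^{1/2}W_u+W_u^\dag Q^{1/2}\right),\qquad
W_u\equiv Z_u\big((\tau^u)^{1/2}+\beta_u\big)^\dag,\qquad\Vert W_u\Vert_2\leq2.
\end{equation}
Let $\overline W\equiv K^{-1}\sum_k(W_{u_{1,k}}-\Ex W_u)$. Discarding the terms
$-\beta_{u_{1,k}}\beta_{u_{1,k}}^\dag\leq0$, we find that
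\begin{equation}
\rho_E-\frac1K\sum_k\tau^{u_{1,k}}\leq(\rho_E-\Ex\tau^u)+\Ex\beta_u\beta_u^\dag
-\tfrac12\left(Q^{1/2}\overline W+\overline W^\dag Q^{1/2}\right).
\end{equation}
The first two operators on the right are positive semi-definite, with total
trace at most $e(T,Q)$. The third has mean zero, so the expected trace of its
positive part is half of its expected trace norm. By H\"older's inequality and
independence, this is at most
$\frac12\sqrt{\Tr Q}\,\Ex\Vert\overline W\Vert_2\leq\sqrt{\Tr Q/K}$.
Thus the first term of \eqref{eq:after-HN} is at most $e(T,Q)+\sqrt{\Tr Q/K}$.

Now choose $K=\lceil\Tr Q/\eta_2^2\rceil$. Since $\Tr Q\geq1-e(T,Q)\geq\eta_2^2$,
we have $K\leq2\Tr Q/\eta_2^2$. With $c=\eta_1/(2\eps-\eta_1)$, the last two
terms of \eqref{eq:after-HN} add up to at most $\eta_1$ provided that
$MK\theta(T)\leq\eta_1^2/(4\eps)$. Some codebook then has privacy error at most
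$\eps$. Rounding $M$ down costs at most $\log2$, and the claim is trivial if
the rounded value is zero.
\end{proof}

\begin{remark}\upshape
The earlier bounds correspond to replacing $\tau_E^u$ by the larger operator
$\rho_E^u$ in the last term of $e(T,Q)$. Take $U=X$ and $Q_E=e^\lambda\sigma$
for a state $\sigma$. This gives
\begin{equation}
\Ip^{\eps_1+\eps_2}(X;B;E)\geq I_H^{\eps_1}(X;B)-\lambda\quad\text{whenever}\quad
\Tr(\rho_{XE}-e^\lambda\rho_X\otimes\sigma)_+\leq\eps_2 .
\end{equation}
The condition holds if $\rho'_{XE}\leq e^\lambda\rho_X\otimes\rho'_E$ for a state
$\rho'$ within purified distance $\eps_2$ of $\rho_{XE}$, with $\sigma=\rho_E'$.
This is the smoothing used in \cite{Wil17}. It also holds for
$\lambda=D_H^{1-\eps_2}(\rho_{XE}\Vert\rho_X\otimes\sigma)$, the type of quantity
used in \cite{CG23,Wil26a}. To see this, consider the projection onto the
positive part. Either its probability under $\rho_{XE}$ is at most $\eps_2$, or
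it is a feasible test, in which case the positive part vanishes.
\end{remark}

\section{Second-order asymptotics for private communication\label{sec:second}}

\subsection{Lower bound on the second-order coding rate}

\begin{theorem}\label{thm:ach}
For every cq wiretap channel, input distribution $p$, and $\eps\in(0,1)$,
\begin{equation}
\log\Mp(n,\eps)\geq n[I(X;B)-I(X;E)]+\sqrt n\,L_\Sigma(\eps)+o(\sqrt n).
\end{equation}
\end{theorem}

One can also apply the theorem to the channel $u\to\rho_{BE}^u$ induced by any
ensemble.

\medskip
\begin{proof}
Restrict the alphabet to the support of $p$ and the outputs to the supports of
$\sigma_B$ and $\sigma_E$. Fix $\eps'<\eps$, $\gamma>0$, and $a,b$ with
$\Pr\{G_B\geq a,G_E\leq b\}\geq1-\eps'$. Let $U=X^n$ be uniform on the strings
of a type $p_n$ with $\Vert p_n-p\Vert_\infty\leq1/n$. This distribution is at
most $(n+1)^{|\mathcal X|}p_n^{\otimes n}$, and $p_n\leq(1+O(1/n))p$. So Bob's
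average state is at most $\operatorname{poly}(n)\,\sigma_B^{\otimes n}$.

Let $\hat\rho_Y^{\bx}$ be the rounded pinching of $\rho_Y^{\bx}$ with respect to
the spectral measurement of $\sigma_Y^{\otimes n}$. Put
$a_n=nI(X;B)+\sqrt n(a-\gamma)$ and $b_n=nI(X;E)+\sqrt n(b+\gamma)$, and define
\begin{equation}
T^{\bx}\equiv\{\hat\rho_B^{\bx}\geq e^{a_n}\sigma_B^{\otimes n}\},\qquad
\Pi^{\bx}\equiv\{\hat\rho_E^{\bx}\leq e^{b_n}\sigma_E^{\otimes n}\},\qquad
Q\equiv(n+1)\nu e^{b_n}\sigma_E^{\otimes n}.
\end{equation}
By \eqref{eq:hat}, $\theta(T)\leq\operatorname{poly}(n)e^{-a_n}$ and
$\Pi\tau\Pi\leq\Pi\rho_E^{\bx}\Pi\leq\nu e^{b_n}\sigma_E^{\otimes n}$, where
$\Pi=\Pi^{\bx}$ and $\tau=\tau_E^{\bx}$. The inequality
$\tau\leq(1+n)\Pi\tau\Pi+(1+1/n)(I-\Pi)\tau(I-\Pi)$ then gives
$\Tr(\tau-Q)_+\leq\Tr\{(I-\Pi)\tau\}+1/n$. Therefore
\begin{equation}
e(T,Q)\leq1-\min_{\bx}\Tr\{(T^{\bx}\otimes\Pi^{\bx})\rho_{BE}^{\bx}\}+1/n\leq\eps'+o(1),
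\end{equation}
where the last step applies Lemma~\ref{lem:clt} to the minimizing strings.
Theorem~\ref{thm:one-shot} with $\eta_1=\eta_2=1/n$ now yields
$\log\Mp(n,\eps)\geq a_n-b_n-O(\log n)$ for large $n$. Optimize over $a$ and $b$,
let $\gamma\to0$ and $\eps'\to\eps$, and use the continuity of $L_\Sigma$.
\end{proof}

We now compare this bound with \eqref{eq:old}. Write $f(p)\equiv I(X;B)-I(X;E)$ and
\begin{equation}
d(x)\equiv D(\rho_B^x\Vert\sigma_B)-D(\rho_E^x\Vert\sigma_E).
\end{equation}

\begin{proposition}
If $p$ maximizes $f$ and $\eps_1,\eps_2>0$ satisfy $\eps_1+\eps_2=\eps<1$, then
\begin{equation}
L_\Sigma(\eps)\geq\sqrt{V(X;B)}\,\Phi^{-1}(\eps_1)+\sqrt{V(X;E)}\,\Phi^{-1}(\eps_2).
\end{equation}
If $\Sigma$ is nonsingular, the inequality is strict, even for the best choice
of $\eps_1$ and $\eps_2$.
\end{proposition}

\begin{proof}
By stationarity, $d$ is constant on the support of $p$. So
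$D(\rho_B^X\Vert\sigma_B)$ and $D(\rho_E^X\Vert\sigma_E)$ have the same variance
$w$, and $V(X;Y)=\Sigma_{YY}+w$ for both $Y$. Let $N\sim N(0,w)$ be independent
of $(G_B,G_E)$, and put $a=\sqrt{V(X;B)}\Phi^{-1}(\eps_1)$ and
$b=-\sqrt{V(X;E)}\Phi^{-1}(\eps_2)$. Then
\begin{equation}
\Pr\{G_B+N\geq a,\ G_E+N\leq b\}\geq1-\eps+\Pr\{G_B+N<a,\ G_E+N>b\}.
\end{equation}
Some fixed value of $N$ does at least as well as the average, and it shifts both
thresholds by the same amount. Hence $L_\Sigma(\eps)\geq a-b$. If $\Sigma$ is
nonsingular, the last probability is positive, and $a$ can be increased. In
that case the best split is attained, because $a-b\to-\infty$ as $\eps_1\to0$ or
$\eps_2\to0$.
\end{proof}

\subsection{Regular channels and the exact second-order coding rate}

Let $p^\ast$ maximize $f$, and let $C\equiv f(p^\ast)$. From now on $\sigma_B$,
$\sigma_E$, $d$, and $\Sigma$ refer to $p^\ast$. Given a cq state $\omega_{XR}$,
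where $R$ has any finite dimension, send a copy of $X$ through the channel and define
\begin{equation}
\Delta(\omega)\equiv I(X;B|R)-I(X;E|R).
\end{equation}
This quantity equals $0$ if $R$ determines $X$. It equals $C$ if $X$ has
distribution $p^\ast$ and is independent of $R$. Regularity asks that these be
the only extreme cases. Precisely, call the channel \textit{regular} if
$\operatorname{supp}\rho_Y^x\subseteq\operatorname{supp}\sigma_Y$ for all $x$ and
$Y\in\{B,E\}$, and the following hold for all states and sequences of states:
\begin{enumerate}
\item[(R1)] $\Delta(\omega)\geq0$, and $\Delta(\omega^k)\to0$ implies $H(X|R)_{\omega^k}\to0$.
\item[(R2)] $\Delta(\omega)\leq C$, and $\Delta(\omega^k)\to C$ implies
$\Vert\omega^k_{XR}-p^\ast_X\otimes\omega^k_R\Vert_1\to0$.
\end{enumerate}
The support condition is automatic if $p^\ast$ has full support. Condition (R1)
is a strict form of the ``more capable'' order with quantum side information.
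See \cite{HRF22} for orders of this kind.

\begin{theorem}\label{thm:main}
For every regular cq wiretap channel and every $\eps\in(0,1)$,
\begin{equation}
\log\Mp(n,\eps)=nC+\sqrt n\,L_\Sigma(\eps)+o(\sqrt n).
\end{equation}
\end{theorem}

Regularity and $C$ depend only on the two marginal channels, whereas $L_\Sigma$
also depends on the joint states through the off-diagonal entry of $\Sigma$.
The next proposition, proved in Appendix~\ref{app:regular}, gives criteria that
make no reference to $R$.

\begin{proposition}\label{prop:regular}
A cq wiretap channel is regular in each of the following cases.
\begin{enumerate}
\item[(a)] There is a channel $\mathcal T$ with $\mathcal T(\rho_B^x)=\rho_E^x$ for
all $x$, and $F(\rho_B^x,\rho_B^{x'})<F(\rho_E^x,\rho_E^{x'})$ for all $x\neq x'$.
In addition, $p^\ast$ is unique and the support condition holds. For binary
inputs, these last two requirements are automatic.
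\item[(b)] The input is binary. Bob can process his output into that of an
erasure channel that delivers $x$ with probability $\beta$. Eve's output can be
produced from that of a binary symmetric channel with crossover probability
$(1-\theta)/2$. The parameters satisfy $\theta^2<\beta$.
\end{enumerate}
\end{proposition}

\begin{remark}\upshape
If both marginal channels are classical, the proof below involves only
classical systems $R$, for which $\Delta=\sum_rP(r)f(P_{X|r})$. In that case
(R1) and (R2) may be replaced by the requirements that $f$ be positive except at
point masses and have a unique maximizer. Concavity of $f$ is not needed.
\end{remark}

\subsection{Proof of the converse}

Theorem~\ref{thm:ach} gives one half of Theorem~\ref{thm:main}. For the other
half, fix $\ell\in\mathbb R$, and suppose that for infinitely many $n$ there is
an $(M,\eps)$ code with $\log M\geq nC+\ell\sqrt n$. We must show that
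$\ell\leq L_\Sigma(\eps)$. All limits are taken along these $n$. We restrict the
outputs so that $\sigma_B,\sigma_E>0$, and write $P$ for the joint distribution
of the message $U$ and the input $X^n$.

\bigskip\textbf{Two perturbed channels.} For a cq state $\omega_{XR}$, define
$\cD_Y\equiv D(\omega_{YR}\Vert\sigma_Y\otimes\omega_R)$ and $\Theta\equiv C-\Delta$.
Since $I(X;Y|R)=\Ex D(\rho_Y^X\Vert\sigma_Y)-\cD_Y$, we have
\begin{equation}
\Theta=\cD_B-\cD_E+C-\Ex\,d(X).\label{eq:Theta}
\end{equation}
Let $h$ be the value of $H(X|E)$ under $p^\ast$, and let
$\Psi\equiv\cD_B+\cD_E+|H(X|ER)-h|+\Vert\omega_X-p^\ast\Vert_1$. The function
$\Psi$ is bounded. By (R2) and the continuity of conditional entropy, which is
uniform in the dimension of $R$ \cite{AF04}, $\Theta\to0$ implies $\Psi\to0$.
Together with (R1), this shows that
\begin{equation}
\mu(s)\equiv\sup_\omega\max\{sH(X|R)-\Delta,\ s\Psi-\Theta\}
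\quad\text{satisfies}\quad\mu(s)=o(s)\ \text{ as }s\downarrow0.\label{eq:mu}
\end{equation}
It follows that if the average of $\Delta$ over a collection of states tends to
zero, then so does the average of $H(X|R)$. The same holds for $\Theta$ and
$\Psi$. By a diagonal argument, we can choose $\delta=\delta_n\to0$ such that
\begin{equation}
\sqrt n\,\delta\to\infty,\qquad n\mu(\delta)=o(\sqrt n).\label{eq:delta}
\end{equation}
Let $B^-$ be Bob's output, erased with probability $\delta$, with reference
state $\sigma_{B^-}\equiv(1-\delta)\sigma_B\oplus\delta$. Let $E^+$ be Eve's
output together with a classical register that reveals the input with
probability $\delta$ and is blank otherwise. Then $\cD_{B^-}=(1-\delta)\cD_B$ and
\begin{equation}
I(X;B^-|R)=(1-\delta)I(X;B|R),\qquad I(X;E^+|R)=I(X;E|R)+\delta H(X|ER).\label{eq:pert}
\end{equation}

\bigskip\textbf{Comparing the two receivers.} Let $q$ be any distribution of
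$(U,X^n)$. For a channel output $F$, let $\rho_{F,q}^m$ be the state of $F^n$
given $U=m$, and let $\rho_{F,q}^\circ$ be its average. Define
\begin{align}
j_F^q(m,\bx)&\equiv D(\rho_F^{\bx}\Vert\rho_{F,q}^m),&
\bar j_F&\equiv\Ex_q\,j_F^q=I(X^n;F^n|U),\\
o_F^q(\bx)&\equiv\Tr\{\rho_F^{\bx}(\log\rho_{F,q}^\circ-\log\sigma_F^{\otimes n})\},&
\bar o_F&\equiv\Ex_q\,o_F^q=D(\rho_{F,q}^\circ\Vert\sigma_F^{\otimes n}),\\
\lambda(\bx)&\equiv nC-\textstyle\sum_id(x_i),&\bar\lambda&\equiv\Ex_q\lambda.
\end{align}
The quantity $o_F$ is used only for $F\in\{B,B^-,E\}$. Replacing one output at a
time, as in \cite{CK78}, gives for two channels $F$ and $F'$ that
\begin{align}
\bar j_F-\bar j_{F'}&=\sum_i\left[I(X_i;F_i|UR_i)-I(X_i;F_i'|UR_i)\right],\label{eq:hyb1}\\
\bar o_F-\bar o_{F'}&=\sum_i\left[\cD_F(X_i|R_i)-\cD_{F'}(X_i|R_i)\right],
\qquad R_i\equiv F^{<i}F'^{\,>i}.\label{eq:hyb2}
\end{align}
Here and below, the argument $(X_i|R)$ means that a functional is evaluated on
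the state of $X_iR$. Combining these identities with (R1), (R2), and
\eqref{eq:Theta}--\eqref{eq:pert}, we obtain for \textit{every} $q$ that
\begin{gather}
\bar j_B\geq\bar j_E,\qquad\bar j_B\geq\bar j_{E^+}-n\mu(\delta),\qquad
\bar j_{B^-}\geq\bar j_E-n\mu(\delta),\label{eq:cmp1}\\
\bar o_B-\bar o_E+\bar\lambda=\sum_i\Theta(X_i|B^{<i}E^{>i})\geq0,\qquad
\bar o_{B^-}-\bar o_E+\bar\lambda\geq-n\mu(\delta).\label{eq:cmp2}
\end{gather}

Conditioning changes these quantities very little. If $q'=q(\,\cdot\,|A)$ for
an event $A$, then
\begin{equation}
q(A|m)\rho_{F,q'}^m\leq\rho_{F,q}^m,\qquad q(A)\rho_{F,q'}^\circ\leq\rho_{F,q}^\circ,
\qquad\Ex_{q'}\left[1/q(A|U)\right]\leq1/q(A).\label{eq:dom}
\end{equation}
It follows that
\begin{equation}
\begin{aligned}
\Ex_{q'}[j_F^q-j_F^{q'}]&=\Ex_{q'}D(\rho_{F,q'}^U\Vert\rho_{F,q}^U)\in[0,1/q(A)],\\
\Ex_{q'}[o_F^{q'}-o_F^q]&=D(\rho_{F,q'}^\circ\Vert\rho_{F,q}^\circ)\in[0,1/q(A)].
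\end{aligned}\label{eq:restrict}
\end{equation}
Take $A=\{j_{E^+}^q>j_B^q\}$ and apply \eqref{eq:cmp1} to $q'$. By
\eqref{eq:restrict}, $\Ex_{q'}[j_{E^+}^q-j_B^q]\leq n\mu(\delta)+1/q(A)$. The
same argument applies to \eqref{eq:cmp2}, with $A=\{o_E^q>o_{B^-}^q+\lambda\}$.
Multiplying by $q(A)$, we conclude that the comparisons hold for individual
codewords in the following sense:
\begin{equation}
\Ex_q\big(j_{E^+}^q-j_B^q\big)_+=o(\sqrt n),\qquad
\Ex_q\big(o_E^q-o_{B^-}^q-\lambda\big)_+=o(\sqrt n).\label{eq:pointwise}
\end{equation}

\bigskip\textbf{Reduction to classical random variables.} We omit the subscript
$q$ on states when $q=P$. Let $S\subseteq\{1,\ldots,n\}$ contain each index
independently with probability $\delta$, independently of $(U,X^n)$. Let
$\zeta^S$ be a state of $B_{S^c}$, and let $\xi^{m,S,x_S}$ be a state of $E^n$.
These will be chosen later, and the estimates up to \eqref{eq:V-prob} are
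uniform in the choice. Let $\hat\zeta^S$ be the rounded pinching of $\zeta^S$
with respect to $\sigma_B^{\otimes S^c}$. For each $(m,\bx,S)$, form two chains:
\begin{itemize}
\item On $B^n$, start from the joint spectral measurement of $\hat\zeta^S$,
$\sigma_B^{\otimes S^c}$, and $\sigma_B^{\otimes S}$, and process
$\rho_B^\circ$, $\rho_B^m$, $\rho_B^{\bx}$ in this order.
\item On $E^n$, start from the spectral measurement of $\sigma_E^{\otimes n}$,
and process $\rho_E^\circ$, $\rho_E^m$, $\xi^{m,S,x_S}$, $\rho_E^{\bx}$ in this order.
\end{itemize}
Each resulting operator depends only on its own labels and those of its
predecessors. Measure all of them on $\rho_{BE}^{\bx}$, and identify operators
with their outcomes. For $Y\in\{B,E\}$, this defines random variables
\begin{equation}
\mathsf I_Y\equiv\log\hat\rho_Y^m-\log\hat\rho_Y^\circ,\qquad
\mathsf J_Y\equiv\log\hat\rho_Y^{\bx}-\log\hat\rho_Y^m,\qquad
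\mathsf O_Y\equiv\log\hat\rho_Y^\circ-\log\sigma_Y^{\otimes n}.
\end{equation}
Their sum is the variable $\mathsf L_Y$ of Lemma~\ref{lem:clt}. With
$g\equiv n^{1/4}$, we claim that
\begin{equation}
\Pr\{\mathcal E\}\geq1-\eps-o(1),\qquad\text{where}\quad
\mathcal E\equiv\{\mathsf I_B\geq\log M-g,\ \mathsf I_E\leq g\}.\label{eq:success}
\end{equation}
To prove this, fix $S$, and let $\Pi_B^m$ and $\Pi_E^m$ be the projections
corresponding to the two conditions. By \eqref{eq:order},
\begin{equation}
\frac1M\sum_m(I-\Pi_E^m)\leq e^{-g}(\hat\rho_E^\circ)^{-1}\frac1M\sum_m\hat\rho_E^m\leq3e^{-g}I.
\end{equation}
Bounding each positive part in \eqref{eq:err} from below with the test $\Pi_E^m$ gives
\begin{equation}
\frac1M\sum_m\big\Vert\sqrt{\Lambda^m}\otimes\Pi_E^m\big\Vert_{\rho_{BE}^m}^2\geq1-\eps-3e^{-g}.
\end{equation}
Next, \eqref{eq:hat} implies
$(I-\Pi_B^m)\rho_B^m(I-\Pi_B^m)\leq\nu Me^{-g}\hat\rho_B^\circ$, so that
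\begin{equation}
\frac1M\sum_m\big\Vert\sqrt{\Lambda^m}(I-\Pi_B^m)\big\Vert_{\rho_B^m}^2\leq3\nu e^{-g}.
\end{equation}
By the triangle inequality, the root mean square of
$\Vert\Pi_B^m\otimes\Pi_E^m\Vert_{\rho_{BE}^m}$ is at least $\sqrt{1-\eps}-o(1)$.
This proves \eqref{eq:success}.

\bigskip\textbf{Restriction to nearly optimal codewords.} Define
\begin{equation}
\imath_Y(m,\bx)\equiv\Tr\{\rho_Y^{\bx}(\log\rho_Y^m-\log\rho_Y^\circ)\}
=\sum_iD(\rho_Y^{x_i}\Vert\sigma_Y)-j_Y^P-o_Y^P.
\end{equation}
By Lemma~\ref{lem:log}(i), removing the hats from $\mathsf I_Y$ costs
$O(\log n)$ in root mean square. The variance of
$\log\rho_Y^{\bx}-\log\sigma_Y^{\otimes n}$ is $O(n)$, and so
Lemma~\ref{lem:var} gives $\Ex(\mathsf I_Y-\imath_Y)^2=O(n)$. Fix
$\eta\in(0,(1-\eps)/2)$. By Chebyshev's inequality, there is a constant $\Gamma$
such that the event
\begin{equation}
\mathcal V\equiv\{(m,\bx):\ \imath_B\geq\log M-\Gamma\sqrt n,\ \imath_E\leq\Gamma\sqrt n\}
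\end{equation}
satisfies
\begin{equation}
\Pr\{\mathcal E\cap\mathcal V\}\geq1-\eps-\eta-o(1).\label{eq:V-prob}
\end{equation}
In particular, $P(\mathcal V)$ is bounded away from zero. On $\mathcal V$ we have
$(j_B^P-j_E^P)+(o_B^P-o_E^P+\lambda)\leq(2\Gamma-\ell)\sqrt n$. Let
$A\subseteq\mathcal V$ be any event with $P(A)$ bounded away from zero. Average
this inequality under $P(\,\cdot\,|A)$, and use \eqref{eq:restrict} and the
nonnegativity in \eqref{eq:cmp1} and \eqref{eq:cmp2}. The result is that,
under $P(\,\cdot\,|A)$,
\begin{equation}
\bar j_B-\bar j_E=O(\sqrt n),\qquad\bar o_B-\bar o_E+\bar\lambda=O(\sqrt n).\label{eq:near}
\end{equation}
By \eqref{eq:cmp2}, the average of $\Theta(X_i|B^{<i}E^{>i})$ tends to zero, and
hence the marginals $P_{X_i|A}$ satisfy
\begin{equation}
\frac1n\sum_i\Vert P_{X_i|A}-p^\ast\Vert_1\to0.\label{eq:marg}
\end{equation}

From now on, $q\equiv P(\,\cdot\,|\mathcal V)$. The type of $X^n$ tends to
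$p^\ast$ in $q$-probability. Otherwise, along a subsequence, some letter would
exceed its $p^\ast$-frequency by a fixed amount on an event $A\subseteq\mathcal V$
of probability bounded away from zero, contradicting \eqref{eq:marg}.

\bigskip\textbf{Four small variances.} We show that, under $q$, the averages
over $i$ of
\begin{equation}
H(X_i|UB^{\setminus i}),\qquad H(X_i|U(E^+)^{\setminus i}),\qquad
\cD_{B^-}(X_i|(B^-)^{\setminus i}),\qquad\cD_E(X_i|E^{\setminus i})\label{eq:four}
\end{equation}
all tend to zero. Equations \eqref{eq:pert}, \eqref{eq:hyb1}, and
\eqref{eq:hyb2}, together with data processing on the conditioning systems, give
\begin{align}
\bar j_B-\bar j_{B^-}&\geq\delta\sum_iI(X_i;B_i|UB^{\setminus i})
\geq\delta\sum_i\Delta(X_i|UB^{\setminus i}),\\
\bar j_{E^+}-\bar j_E&\geq\delta\sum_iH(X_i|E_iU(E^+)^{\setminus i})
\geq\delta\sum_i\Delta(X_i|U(E^+)^{\setminus i}),\\
\bar o_B-\bar o_{B^-}&\geq\delta\sum_i\cD_B(X_i|(B^-)^{\setminus i}).
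\end{align}
We used $I(X;B|R)=H(B|R)-H(B|X)$ in the first line and
$\Delta=H(X|ER)-H(X|BR)$ in the second. By \eqref{eq:cmp1}, \eqref{eq:cmp2}, and
\eqref{eq:near}, each left-hand side is $O(\sqrt n)$, which is $o(n\delta)$. In
view of \eqref{eq:mu}, this settles the first three quantities in \eqref{eq:four}.

For the fourth, \eqref{eq:hyb1} with trivial $U$ and $R_i=B^{<i}(E^+)^{>i}$ gives
\begin{equation}
I(X^n;B^n)-I(X^n;(E^+)^n)=\sum_i\left[\Delta(X_i|R_i)-\delta H(X_i|E_iR_i)\right]
\leq n\left[C-\delta h+\mu(\delta)\right].
\end{equation}
On the other hand,
$I(X^n;B^n)-I(X^n;E^n)=nC-(\bar o_B-\bar o_E+\bar\lambda)\geq nC-O(\sqrt n)$.
Subtracting and using subadditivity, we get
\begin{equation}
n\delta h-O(\sqrt n)\leq I(X^n;(E^+)^n)-I(X^n;E^n)=\Ex_SH(X_S|E^n)\leq\delta\sum_iH(X_i|E^n).
\end{equation}
So the average of $H(X_i|E^n)$ is at least $h-o(1)$. By \eqref{eq:marg}, the
average of $H(X_i|B_i)$ tends to $h-C$. Since
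\begin{equation}
0\leq\Theta(X_i|E^{\setminus i})\leq C-H(X_i|E^n)+H(X_i|B_i),
\end{equation}
the average of $\Theta(X_i|E^{\setminus i})$ tends to zero, and so does that of
$\cD_E(X_i|E^{\setminus i})$.

Now apply Lemma~\ref{lem:var} to $q$ and use the concavity of the square root.
The expected variance in \eqref{eq:var1} is $o(n)$ for $F=B$ and $F=E^+$. The
expected variance in \eqref{eq:var2} is $o(n)$ for $F=B^-$ and $F=E$. The
constant $\kappa$ does not depend on $\delta$.

\bigskip\textbf{The common threshold.} We now fix the two auxiliary states. Let
$\zeta^S$ be the marginal of $\rho_{B,q}^\circ$ on $B_{S^c}$. Let
$\xi^{m,S,x_S}$ be Eve's state under $q$, given $U=m$ and $X_S=x_S$, and put
$w\equiv q(x_S|m)$. Write $\approx$, $\lesssim$, and $\gtrsim$ for relations
that hold up to a term that is $o(\sqrt n)$ in probability, conditioned on $\mathcal V$.

By \eqref{eq:hat}, \eqref{eq:dom}, and Lemma~\ref{lem:log}(i), the logarithms of
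$\hat\rho^{\bx}$, $\hat\xi$, $\hat\rho^m$, $\hat\rho^\circ$, and $\hat\zeta$ differ
from those of $\rho^{\bx}$, $\xi$, $\rho_q^m$, $\rho_q^\circ$, and $\zeta$,
respectively, by $O(\log n)$ in the norm $(\Ex_{q,S}\Vert\cdot\Vert_{\rho^{\bx}}^2)^{1/2}$.
Here we use that averaging $\rho^{\bx}$ under $q$, with the labels of the hatted
operator held fixed, gives the corresponding unhatted state. For $F=E^+$, the
operator in \eqref{eq:var1} equals $\log\rho_E^{\bx}-\log\xi-\log w$ on the block
where the inputs in $S$ are revealed. For $F=B^-$, the operator in \eqref{eq:var2}
equals $\log\zeta^S-\log\sigma_B^{\otimes S^c}$ on the block where $S$ is erased.
The four variance bounds therefore give
\begin{equation}
\mathsf J_B\approx j_B^q,\qquad\mathsf O_E\approx o_E^q,\qquad
\log\hat\rho_E^{\bx}-\log\hat\xi-\log w\approx j_{E^+}^q,\qquad
\log\hat\zeta^S-\log\sigma_B^{\otimes S^c}\approx o_{B^-}^q .\label{eq:conc}
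\end{equation}
Since $wP(\mathcal V|m)\xi\leq\rho_E^m$, property \eqref{eq:order} gives
$wP(\mathcal V|m)\hat\xi\leq3\hat\rho_E^m$. Also $\log P(\mathcal V|U)\approx0$ by
\eqref{eq:dom}. Hence $\mathsf J_E\lesssim j_{E^+}^q$. Similarly, the projection
$\Pi\equiv\{\hat\rho_B^\circ<e^{-g}\hat\zeta^S\otimes\sigma_B^{\otimes S}\}$
depends only on $S$, and it has conditional probability
\begin{equation}
\Tr\{\Pi\rho_{B,q}^\circ\}\leq\frac{\nu}{P(\mathcal V)}\Tr\{\Pi\hat\rho_B^\circ\}
\leq\frac{3\nu e^{-g}}{P(\mathcal V)}\to0.
\end{equation}
Hence $\mathsf O_B\gtrsim o_{B^-}^q$. Combining these facts with
\eqref{eq:pointwise}, we find that on the event $\mathcal E$,
\begin{equation}
\mathsf L_E\lesssim j_{E^+}^q+o_E^q,\qquad
\mathsf L_B\gtrsim\log M+j_{E^+}^q+o_E^q-\lambda.
\end{equation}
Define $t(m,\bx)\equiv n^{-1/2}\big(j_{E^+}^q+o_E^q-\sum_iD(\rho_E^{x_i}\Vert\sigma_E)\big)$,
and recall that $\lambda=nC-\sum_id(x_i)$. Centering the last two relations and
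using \eqref{eq:V-prob} gives, for every $\gamma>0$,
\begin{equation}
1-\eps-\eta-o(1)\leq\Pr\left\{\overline{\mathsf L}_B\geq t+\ell-\gamma,\
\overline{\mathsf L}_E\leq t+\gamma\ \middle|\ \mathcal V\right\}.\label{eq:almost}
\end{equation}

The threshold $t$ is a function of $(m,\bx)$ and does not depend on the
measurement outcomes. Since the type of $X^n$ tends to $p^\ast$, we can choose
for each $n$ a triple $(m,\bx,S)$ such that the type of $\bx$ tends to $p^\ast$
and \eqref{eq:almost} holds conditioned on this triple. By Lemma~\ref{lem:clt}
and tightness, the corresponding thresholds are bounded. Pass to a subsequence
along which they converge to some $t_\infty$. The portmanteau theorem for closed
sets gives
\begin{equation}
\Pr\{G_B\geq t_\infty+\ell-\gamma,\ G_E\leq t_\infty+\gamma\}\geq1-\eps-\eta.
\end{equation}
Thus $\ell-2\gamma\leq L_\Sigma(\eps+\eta)$. Letting $\gamma,\eta\to0$ completes
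the proof of Theorem~\ref{thm:main}.\ \rule{0.5em}{0.5em}

\subsection{Example: Pure-loss bosonic channel}

If $\rho_{BE}^x=\rho_B^x\otimes\rho_E^x$ for all $x$, then $G_B$ and $G_E$ are
independent. When both variances are positive, \eqref{eq:L} becomes
\begin{equation}
L_\Sigma(\eps)=\max_{(1-\eps_1)(1-\eps_2)=1-\eps}
\left[\sqrt{\Sigma_{BB}}\,\Phi^{-1}(\eps_1)+\sqrt{\Sigma_{EE}}\,\Phi^{-1}(\eps_2)\right].
\label{eq:product}
\end{equation}
An instance is binary phase-shift keying over a pure-loss channel of
transmissivity $\eta\in(1/2,1)$, the example treated in \cite{Wil17}. The two
inputs produce the coherent states
$|\pm\sqrt\eta\alpha\rangle_B\otimes|\pm\sqrt{1-\eta}\alpha\rangle_E$, with
$\bar n\equiv|\alpha|^2>0$. A beamsplitter turns Bob's state into Eve's, and the
two fidelities satisfy $e^{-4\eta\bar n}<e^{-4(1-\eta)\bar n}$. So the channel is
regular by Proposition~\ref{prop:regular}(a), and $p^\ast$ is uniform by
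symmetry. The larger eigenvalues of $\sigma_B$ and $\sigma_E$ are
\begin{equation}
p^B=\tfrac12(1+e^{-2\eta\bar n}),\qquad p^E=\tfrac12(1+e^{-2(1-\eta)\bar n}).
\end{equation}
In either signal state, a measurement of $\sigma_Y$ has outcome distribution
$(p^Y,1-p^Y)$. Let $h_2$ be the binary entropy, and let
$v_2(r)\equiv r(1-r)\log^2(r/(1-r))$. Theorem~\ref{thm:main} gives
\begin{multline}
\log\Mp(n,\eps)=n\left[h_2(p^B)-h_2(p^E)\right]\\
+\sqrt n\max_{\eps_1+\eps_2-\eps_1\eps_2=\eps}
\left[\sqrt{v_2(p^B)}\,\Phi^{-1}(\eps_1)+\sqrt{v_2(p^E)}\,\Phi^{-1}(\eps_2)\right]+o(\sqrt n).
\end{multline}
The error budget thus goes from $\eps_1+\sqrt{\eps_2}$ in \cite{Wil17}, through
$\eps_1+\eps_2$ in \cite{CG23,Wil26a}, to $\eps_1+\eps_2-\eps_1\eps_2$. The last
gain is modest for small $\eps$, and the converse shows that no code using these
two signals can improve on it.

\subsection{Example: A non-degraded channel with noncommuting outputs}

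Suppose that with probability $3/8$ Bob receives one of two pure states whose
inner product is $1/5$, and that otherwise he receives an erasure flag. Eve
receives the qubit state with Bloch vector $((-1)^x\,2/5,\,0,\,3/5)$. The joint
states may be any states with these marginals. Neither party's two states
commute. Eve's states are at normalized trace distance $2/5$, while Bob's are at
distance less than $3/8$. So no channel maps Bob's outputs to Eve's.

Unambiguous state discrimination lets Bob simulate an erasure channel with
$\beta=\frac38\cdot\frac45=\frac3{10}$. Eve's state arises by sending $x$ through
a binary symmetric channel with $\theta=1/2$ and then, for output $z$, preparing
the pure state with Bloch vector $((-1)^z\,4/5,\,0,\,3/5)$. Since
$\theta^2=1/4<3/10$, the channel is regular by Proposition~\ref{prop:regular}(b).
Theorem~\ref{thm:main} therefore gives its exact second-order coding rate. For
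product outputs, this rate is \eqref{eq:product}.

\section{Conclusion\label{sec:concl}}

Treating decoding and secrecy as one event characterizes the one-shot private
capacity of every cq wiretap channel and improves the second-order coding rate.
For regular channels, whether degraded or not, the improved rate is optimal at
every privacy error. It is determined by the covariance matrix of the two
log-likelihood observables.

Two limitations remain. The remainder proved here is $o(\sqrt n)$, and it would
be useful to reduce it to $O(\log n)$. Also, the second-order converse does not
cover channels that benefit from a noisy prefix or whose private information is
nonadditive. For those channels, Theorem~\ref{thm:ach} is only a lower bound.

\appendix

\section{Proofs of the central limit theorem and the variance bounds\label{app:lemmas}}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Fix real $s_0$ and $t_0$, and put $s=s_0/\sqrt n$ and $t=t_0/\sqrt n$. By the
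assumed commutation, the characteristic function of $(\mathsf L_B,\mathsf L_E)$
at $(s,t)$ is
\begin{equation}
\Tr\left\{\rho_{BE}^{\bx}\left[(\sigma_B^{\otimes n})^{-is}(\hat\rho_B^{\bx})^{is}\otimes
(\sigma_E^{\otimes n})^{-it}(\hat\rho_E^{\bx})^{it}\right]\right\}.
\end{equation}
All the factors are unitary, and the two hatted ones act on different systems.
By Lemma~\ref{lem:log}(i), removing the two hats changes this expression by
$O(n^{-1/2}\log n)$. It then equals $\prod_i\varphi_{x_i}(s,t)$, where
\begin{equation}
\varphi_x(s,t)\equiv\Tr\left\{\rho_{BE}^x\left[\sigma_B^{-is}(\rho_B^x)^{is}\otimes
\sigma_E^{-it}(\rho_E^x)^{it}\right]\right\}.
\end{equation}
Through second order in $s$, the operators $\sigma^{-is}\rho^{is}$ and
$e^{is(\log\rho-\log\sigma)}$ differ only by a multiple of
$s^2[\log\sigma,\log\rho]$. This commutator has zero expectation in $\rho$. Hence
\begin{equation}
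\log\varphi_x(s,t)=isD(\rho_B^x\Vert\sigma_B)+itD(\rho_E^x\Vert\sigma_E)
-\tfrac12(s,t)\Sigma^x(s,t)^{T}+O(n^{-3/2}).
\end{equation}
Sum over $i$, use the convergence of the types, and apply L\'evy's continuity theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
We first recall the Efron--Stein inequality for product states (see also
\cite{DFMO25}). Let $|\psi\rangle=\bigotimes_i|\psi_i\rangle$ purify
$\rho^{\bx}$, and write $\psi$ and $\psi_i$ for the corresponding projections.
Then $I-\psi\leq\sum_i(I-\psi_i)$. If $A_i$ acts trivially on site $i$, then
$(I-\psi_i)A_i|\psi\rangle=0$. So for every $A$,
\begin{equation}
\Var_{\rho^{\bx}}(A)=\Vert(I-\psi)A|\psi\rangle\Vert^2\leq\sum_i\Vert A-A_i\Vert_{\rho^{\bx}}^2 .
\end{equation}
In both parts of the lemma, let $A_i$ be defined like $A$, but with all states
replaced by their marginals on $F^{\setminus i}$.

For \eqref{eq:var1}, $A-A_i$ acts on the support of $\rho^{\bx}$ as
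$\log\rho_{F_i}^{x_i}-\log\rho^m+\log\rho_{F^{\setminus i}}^m$. This operator
depends only on $(m,x_i)$. Let $\omega$ be the state of $X_iF_iR$, with
$R=UF^{\setminus i}$. Then
\begin{equation}
\Ex\Vert A-A_i\Vert_{\rho^{X^n}}^2=\left\Vert(\log\omega_{X_iF_iR}-\log\omega_{F_iR})
-(\log\omega_{X_iR}-\log\omega_R)\right\Vert_\omega^2 .
\end{equation}
Apply Lemma~\ref{lem:log}(iii) to each bracket, and use $H(X_i|F_iR)\leq H(X_i|R)$.

For \eqref{eq:var2}, we have
$\Ex\Vert A-A_i\Vert_{\rho^{X^n}}^2=\Vert\log\rho^\circ-\log(\sigma_{F_i}\otimes
\rho^\circ_{F^{\setminus i}})\Vert_{\rho^\circ}^2$. Since
$\rho^\circ\leq\kappa\,\sigma_{F_i}\otimes\rho^\circ_{F^{\setminus i}}$, the claim
follows from Lemma~\ref{lem:log}(ii).
\end{proof}

\section{Proof of the regularity criteria\label{app:regular}}

Write $\omega_{XR}=\sum_xP(x)|x\rangle\langle x|\otimes\omega_R^x$.

\bigskip\textbf{Part (a).} Let $B\to EE'$ be an isometric extension of
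$\mathcal T$. Then $\Delta=H(E'|ER)-H(E'|EX)$, so applying a channel to $R$ can
only increase $\Delta$. The system $R$ can be prepared from a copy of $X$, which
gives $\Delta\geq0$. Measuring $R$ gives
\begin{equation}
\Delta(\omega)\leq\sum_rP(r)f(P_{X|r})\leq C.
\end{equation}
Suppose that $\Delta\to C$. Since $f$ is continuous with a unique maximizer,
$\sum_rP(r)\Vert P_{X|r}-p^\ast\Vert_1\to0$ uniformly over measurements. For each
$x$, choose the measurement that attains the trace norm of
$P(x)\omega_R^x-p^\ast(x)\omega_R$. This proves (R2).

For (R1), suppose that $H(X|R)\geq h_0>0$. The minimum error probability in
guessing $X$ from $R$ is at most
$\sum_{x\neq x'}\sqrt{P(x)P(x')F(\omega^x,\omega^{x'})}$ \cite{BK02}. By Fano's
inequality, there are $c=c(h_0,|\mathcal X|)>0$ and $x\neq x'$ such that $P(x)$,
$P(x')$, and $F(\omega^x,\omega^{x'})$ are all at least $c$. Replace $\omega^x$
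and $\omega^{x'}$ by purifications $\phi^x$ and $\phi^{x'}$ with the same
fidelity. Replace the other states by flags orthogonal to these and to each
other. The original $R$ can be recovered from the new one, so
$\Delta(\omega)\geq c\,\Delta(\omega')$. Here $\omega'$ is the new state
conditioned on $X\in\{x,x'\}$, and its system $R$ may be taken to be a qubit.

The possible states $\omega'$ lie in a compact set, so it suffices to rule out
$\Delta(\omega')=0$. That equality means $I(X;BR)=I(X;ER)$. By Petz's theorem on
equality in data processing \cite{Pet86}, a single channel would then map
$\rho_E^y\otimes\phi^y$ to $\rho_B^y\otimes\phi^y$ for both $y\in\{x,x'\}$.
Fidelity is multiplicative and monotone, and $F(\phi^x,\phi^{x'})>0$. We would
obtain $F(\rho_E^x,\rho_E^{x'})\leq F(\rho_B^x,\rho_B^{x'})$, contrary to assumption.

For binary inputs, $f$ is concave by the monotonicity in $R$. It vanishes at the
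endpoints, and in the interior it is real-analytic and, by (R1), positive. So it
is not constant on any interval, and its maximizer is unique and has full support.

\bigskip\textbf{Part (b).} Let $Z$ be the output of the binary symmetric channel.
We need the following quantum form of a familiar classical comparison. For
positive definite cq states $\alpha$ and $\alpha'$,
\begin{equation}
D(\alpha_{ZR}\Vert\alpha'_{ZR})\leq\theta^2D(\alpha_{XR}\Vert\alpha'_{XR})
+(1-\theta^2)D(\alpha_R\Vert\alpha'_R).\label{eq:bsc}
\end{equation}
For completeness, here is a proof. Put $v=\alpha-\alpha'$ and
$\gamma_t=\alpha'+tv$. Taylor's formula gives
\begin{equation}
D(\alpha\Vert\alpha')=\int_0^1\!\!\int_0^1(1-t)\,\langle v,A_{t,u}^{-1}v\rangle\,du\,dt,
\qquad A_{t,u}(\cdot)\equiv u\gamma_t(\cdot)+(1-u)(\cdot)\gamma_t,
\end{equation}
with the Hilbert--Schmidt inner product. For each $t$ and $u$, the two blocks
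$x=0,1$ give two positive definite superoperators, which depend linearly on the
blocks of $\gamma_t$. A congruence diagonalizes both of them and turns their sum
into the identity. It is therefore enough to treat scalars $r$ and $1-r$ in
$(0,1)$ and complex numbers $v_0$ and $v_1$. For these,
\begin{equation}
\frac{|v_0|^2}{r}+\frac{|v_1|^2}{1-r}-|v_0+v_1|^2=\frac{|v_0-r(v_0+v_1)|^2}{r(1-r)}.
\end{equation}
The binary symmetric channel preserves $v_0+v_1$, multiplies the numerator by
$\theta^2$, and does not decrease the denominator. This proves \eqref{eq:bsc}.

Apply \eqref{eq:bsc} to the pairs $(|x\rangle\langle x|\otimes\omega_R^x,\omega_{XR})$
and average over $x$. Apply it also to the pair
$(\omega_{XR},\omega_X\otimes\omega_R)$. By continuity and data processing, every
$\omega$ satisfies
\begin{equation}
I(X;E|R)\leq\theta^2H(X|R),\qquad I(E;R)\leq\theta^2I(X;R).
\end{equation}
The simulated erasure channel gives $I(X;B|R)\geq\beta H(X|R)$ and
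$I(B;R)\geq\beta I(X;R)$. Since $\Delta=f(P_X)-I(B;R)+I(E;R)$, we arrive at
\begin{equation}
(\beta-\theta^2)H(X|R)\leq\Delta(\omega)\leq f(P_X)-(\beta-\theta^2)I(X;R).
\end{equation}
The lower bound proves (R1). For classical $R$, the upper bound shows that $f$
is strictly concave, so its maximizer is unique and has full support. The upper
bound and Pinsker's inequality then prove (R2).\ \rule{0.5em}{0.5em}

\end{document}
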